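\documentclass{article}
\usepackage{times,fullpage,amsmath,amssymb,amsthm}
\def\R{\mathbb{R}}
\newcommand{\nnz}{\mathrm{nnz}}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\prob}{\mathbf{Pr}}
\newcommand{\eps}{\epsilon}
\newcommand{\T}{\mathcal{T}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proofof}[1]{\medskip\noindent{\bf Proof of #1:}}{\hfill$\square$\par\medskip}

\begin{document}
\title{How Many Rows Does It Take to Fake a Gaussian Matrix?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How far can CountSketch compress an $n\times d$ matrix before an $m$-row Gaussian sketch of it notices the difference? Kapralov, Potluru and Woodruff showed that $B=O(md^2/\delta^2)$ rows keep the total variation distance below $\delta$. We determine the worst-case distance. As $d\to\infty$ it equals
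$$(1+o(1))\Big(1-\exp\Big(-\frac{d^2}{2B(1-d^{-4/m})}\Big)\Big),$$
uniformly in $m$ and $B$, and we find it up to absolute constants for every $d$. In particular, for $\delta\le1/2$ the right number of rows is $\Theta\big(d^2(1+m/\log(d+1))/\delta\big)$. We also find the effect of using $s$ nonzeros per column when $m\gg\log d$. Nothing is gained until $s$ reaches $\sqrt{m/(4\ln d)}$. After that point the number of rows falls from $md^{2+o(1)}$ to $md^{1+o(1)}$ along an explicit curve.
\end{abstract}

\section{Introduction}
A standard way to shrink a tall matrix $X\in\R^{n\times d}$ is to multiply it by an $m\times n$ matrix $\tilde G$ of i.i.d.\ standard Gaussians. The result is easy to analyze, but the direct computation takes $O(m\cdot\nnz(X))$ time. Kapralov, Potluru and Woodruff~\cite{KPW} proposed the CountGauss transform as a substitute. It applies a CountSketch matrix $S$ with $B$ rows~\cite{CCF,CW} and then an $m\times B$ Gaussian matrix $G$, in total time $O(\nnz(X)+mBd)$. If $GSX$ is within total variation distance $\delta$ of $\tilde GX$, every guarantee for the Gaussian sketch carries over at a cost of $\delta$ in the failure probability. This is how \cite{KPW} speed up separable nonnegative matrix factorization.

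The price of the substitution is set by $B$. The main theorem of \cite{KPW}, in its corrected form, says that $B\ge Cmd^2/\delta^2$ suffices. The same paper shows that, for $m=\omega(\log d)$, the distance can be $\Omega(1)$ when $B\le md^2/(C\log d)$. As far as we know, these are the best published bounds for CountGauss. They leave open both the logarithmic factor and the dependence on $\delta$.

\subsection{Our Results}
{\bf The Worst-Case Distance.} We settle both questions and find the leading constant. For $\delta\le 1/2$, the number of rows that is necessary and sufficient is
$$\Theta\Big(\frac{d^2}{\delta}\Big(1+\frac{m}{\log (d+1)}\Big)\Big)$$
for all $m,d\ge1$. This saves a factor of order $\min\{m,\log(d+1)\}/\delta$ over \cite{KPW}, in $B$ and in the additive term of the running time. As $d\to\infty$, with $\delta$ bounded away from $1$, the threshold is
$$(1+o(1))\,\frac{d^2}{2(1-d^{-4/m})\ln\frac1{1-\delta}}.$$
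For $m\gg\log d$ and small $\delta$ this is about $md^2/(8\delta\ln d)$.

\medskip\noindent
{\bf Polynomial Savings.} The factor $d^2$ can be reduced if $X$ has small leverage scores, or if $S$ has several nonzeros per column. For $m\gg\log d$ we find the optimal exponent of $d$ in both cases. For example, for each fixed $\eta\in(0,1)$, $B=md^{1+\eta}$ rows suffice with $O(\sqrt{m/(\eta\log d)})$ nonzeros per column.

\section{A Formula for the Distance}
A CountSketch matrix $S\in\R^{B\times n}$ has a single nonzero $\sigma_i$ in column $i$, located in row (or \emph{bucket}) $h(i)$. The signs $\sigma_i$ and the buckets $h(i)$ are uniform and independent. Indices $i\neq j$ \emph{collide} if $h(i)=h(j)$. By factoring $X=UR$, it is enough to consider matrices $U$ with orthonormal columns. Define
$$\Delta(B,m,d)=\sup_{n}\ \sup_{U\in\R^{n\times d},\,U^TU=I} D_{TV}(GSU,\tilde GU),$$
and put
$$L=\ln(d+1),\qquad \tau=1-e^{-4L/m},\qquad \lambda=\frac{d^2}{2B\tau}.$$
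Note that $\max\{1,m/(4L)\}\le1/\tau\le1+m/(4L)$.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item[(a)] For all $B,m,d\ge1$ one has $\Delta(B,m,d)=\Theta(\min\{1,\lambda\})$, with absolute constants.
\item[(b)] As $d\to\infty$, uniformly over all $B,m\ge1$,
$$\Delta(B,m,d)=\Big(1+O\Big(\sqrt{\tfrac{\ln\ln d}{\ln d}}\Big)\Big)\big(1-e^{-\lambda}\big).$$
\end{enumerate}
\end{theorem}

The leverage scores of $U$ are its squared row norms. Let $\Delta^{\le\ell}$ be the supremum above, restricted to matrices whose leverage scores are at most $\ell$. Let $\Delta_s$ be the unrestricted supremum when $S$ is replaced by $s^{-1/2}(S_1+\dots+S_s)$, where the $S_i$ are independent CountSketch matrices; this is the replication construction of \cite{DKS}. Applying that matrix to $U$ is the same as applying CountSketch to $s$ stacked copies of $U/\sqrt s$. Hence $\Delta_s\le\Delta^{\le1/s}\le\Delta$. Set
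$$\alpha^*(r)=\min_{1\le p\le2}\Big(\frac2p+2r(p-1)\Big)=
\begin{cases}1+2r,& 0<r\le 1/4,\\ 4\sqrt r-2r,&1/4\le r\le1,\\ 2,& r\ge1.\end{cases}$$

\begin{theorem}\label{thm:sparse}
Fix $r,\alpha>0$, and let $d,s\to\infty$ with $m=(4r+o(1))s^2\ln d$ and $B=md^{\alpha+o(1)}$. If $\alpha>\alpha^*(r)$, then $\Delta_s$ and $\Delta^{\le1/s}$ both tend to $0$. If $\alpha<\alpha^*(r)$, then both tend to $1$.
\end{theorem}

Here is the intuition for Theorem~\ref{thm:main}. Given $S$, the rows of $GSU$ are Gaussian with covariance $U^TS^TSU$. The proof in \cite{KPW} compares this matrix with the identity, which in effect shows $S$ to the distinguisher. But the distinguisher does not know where the collisions are. Suppose two orthogonal rows with leverage scores $\ell_1,\ell_2$ collide. This creates a correlation $\rho=\sqrt{\ell_1\ell_2}$, which carries $-\frac m2\ln(1-\rho^2)$ nats of information. Finding it among about $d^2$ candidate pairs of directions takes $2\ln d$ nats, so it is visible when $\ell_1\ell_2>\tau$. At most $d^2/(2\tau)$ pairs of rows satisfy this inequality. We therefore expect at most $\lambda$ visible collisions, and $1-e^{-\lambda}$ is the chance of having one.

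The main work is to show, for every $U$, that the remaining collisions are invisible even in combination. We hash the rows one at a time in random order. After a change of basis, each step perturbs the identity by a matrix built from two \emph{independent} vectors, and a covering lemma bounds the effect of such a step. A potential function then controls the probability of a visible step.

\section{Other Related Work}
{\bf Products of Gaussians.} Li and Woodruff~\cite{LW} show that if $S$ is itself a dense, normalized Gaussian matrix, the distance is $O(\sqrt{md/B})$. Theorem~\ref{thm:sparse} approaches this number of rows with sparse matrices. Derezi\'nski~\cite{Der} compares sparse sketches in total variation with sub-gaussian designs.

\noindent{\bf Subspace embeddings.} The birthday argument for $B=\Omega(d^2)$ appears in \cite{NN}. Li and Liu~\cite{LL} prove a tight lower bound on the size of embeddings with one nonzero per column. Our hard instances are variants of the block matrix in \cite{KPW}.

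\noindent{\bf Sparse detection and covering.} The curve $\alpha^*/2$ is the detection boundary for sparse normal mixtures of Ingster~\cite{Ing} and Donoho and Jin~\cite{DJ}. Our test for Theorem~\ref{thm:sparse} counts exceedances as in \cite{DJ}; see \cite{ABL} for related tests of sparse correlations. Splitting a likelihood ratio into an $L^1$ part and an $L^2$ part is the usual method for soft covering~\cite{Cuff,YC}. We combine it with Hoeffding's decomposition to handle arbitrary, non-orthogonal directions.

\section{Preliminaries}
We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm of a matrix. For $M\succeq0$, let $\gamma_M$ be the law of a matrix with $m$ independent $N(0,M)$ rows, and let $\gamma=\gamma_I$. Thus $\tilde GU$ has law $\gamma$, and $GSU$ has law $\E\gamma_M$ with $M=U^TS^TSU$. Densities and $L^p$ norms are taken with respect to $\gamma$. For a signed measure, $\|\cdot\|_1$ is the total variation norm. Put
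$$g(x)=-\tfrac m2\ln(1-x).$$
This function is convex, $g(0)=0$ and $g(\tau)=2L$. Also $m\tau\le4L$, so
\begin{equation}\label{eq:mdB}
md^2/B\le 8L\lambda .
\end{equation}

For symmetric $H,H'$ of norm less than $1$, a Gaussian integral gives
\begin{equation}\label{eq:chi}
\int\frac{d\gamma_{I+H}}{d\gamma}\,\frac{d\gamma_{I+H'}}{d\gamma}\,d\gamma=\det(I-HH')^{-m/2}.
\end{equation}
For $0\le\rho<1$ and uniform $\sigma\in\{\pm1\}^k$, let $f_{k,\rho}$ be the density of $\E_\sigma\gamma_{I+\rho(\sigma\sigma^T-I)}$ on $\R^{m\times k}$. It is even in each column. Its marginal on any $j$ columns is $f_{j,\rho}$, and $f_{1,\rho}=1$.

\begin{claim}\label{cl:basic}
(i) For $0\le t\le1$ one has $\|f_{2,\rho}\|_{1+t}^{1+t}\le\exp\big(tg(\rho^2)+g(t^2\rho^2)\big)$.

(ii) Let $-I\preceq H\preceq I$, $x=m\|H\|_F^2$ and $\nu=\frac12(\gamma_{I+H}+\gamma_{I-H})-\gamma$. Then $\|\nu\|_1\le4x$. If $x\le1/2$, the density of $\nu$ has $L^2$ norm at most $x$.
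\end{claim}
\begin{proof}
(i) For orthonormal $e_+,e_-$, the log-density of $\gamma_{I+\rho(e_+e_+^T-e_-e_-^T)}$ is
\begin{equation}\label{eq:llr}
\Theta(Y)=g(\rho^2)+\frac\rho2\Big(\frac{|Ye_+|^2}{1+\rho}-\frac{|Ye_-|^2}{1-\rho}\Big).
\end{equation}
Under this law the two fractions are independent $\chi^2_m$ variables. Hence $\int e^{(1+t)\Theta}d\gamma=\exp(tg(\rho^2)+g(t^2\rho^2))$. The function $f_{2,\rho}$ is an average of two such densities.

(ii) If $x>1/2$, use $\|\nu\|_1\le2$. Otherwise $-\frac m2\ln\det(I\mp H^2)\le\pm x/2+x^2/2$. By \eqref{eq:chi}, the squared $L^2$ norm is then at most $e^{x^2/2}\cosh(x/2)-1\le x^2$.
\end{proof}

For $A\in\R^{d\times k}$ with $\|A\|\le1$ and a function $\phi$ on $\R^{m\times k}$, define
$$T_A\phi(Y)=\E_Z\,\phi\big(YA+Z(I-A^TA)^{1/2}\big),\qquad Y\in\R^{m\times d},$$
where $Z$ is standard Gaussian. This is the conditional expectation between two standard Gaussian matrices whose rows have cross-covariance $A$. Hence $T_A$ contracts every $L^p$, $T_A^*=T_{A^T}$ and $T_AT_{A'}=T_{AA'}$. It maps the density of $\gamma_{I+H}$ to that of $\gamma_{I+AHA^T}$.

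Call $\phi$ \emph{degenerate} if, as a function of any one column with the others fixed, it is even and has mean zero. Let $E_i$ integrate out column $i$, and let $\Pi=\prod_{i=1}^k(\mathrm{Id}-E_i)$. This operator fixes degenerate functions, and it makes degenerate any function that is even in each column. Its norm is at most $1$ on $L^2$ and at most $2^k$ on every $L^p$.

\section{Proof of Theorem~\ref{thm:main}}
\subsection{The Effect of One Step}
\begin{lemma}[Covering]\label{lm:cover}
Let $0<\eps<1$ and $1\le p\le2$. For $i=1,\dots,k$, let $\mu_i$ be a measure of mass at most $d$ on a finite set $\Omega_i$, and let $a_i:\Omega_i\to\R^d$ satisfy $\int a_ia_i^Td\mu_i\preceq I$. For $\omega\in\prod_i\Omega_i$ put $A_\omega=[a_1(\omega_1),\dots,a_k(\omega_k)]$. Suppose that for each $\omega$ in a set $\Omega\subseteq\prod_i\Omega_i$ we have $\|A_\omega\|^2\le1-\eps$ and a degenerate function $\phi_\omega$ with $\|\phi_\omega\|_p\le1$. Then
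$$\Big\|\int_\Omega T_{A_\omega}\phi_\omega\,d\mu_1\cdots d\mu_k\Big\|_1\le(k^k+2^k)\,\eps^{-k/2}d^{k/p}.$$
\end{lemma}
\begin{proof}
Suppose first that $p=2$. Take two pairs $(A,\phi)$ and $(A',\phi')$, and let $\Gamma=A^TA'$. The rows of $\Gamma$ are $c_i=A'^Ta_i$. Put $t_i=\min\{1,|c_i|\sqrt{k/\eps}\}$ and $D=\mathrm{diag}(t_i)$. Write $\Gamma=D\tilde\Gamma$, where $\tilde\Gamma$ has rows $c_i/t_i$ (zero if $c_i=0$). Each rescaled row has squared norm $\eps/k$, so $\tilde\Gamma^T\tilde\Gamma\preceq\Gamma^T\Gamma+\eps I\preceq I$. Therefore
$$\langle T_A\phi,T_{A'}\phi'\rangle=\langle\phi,T_\Gamma\phi'\rangle=\langle T_D\phi,T_{\tilde\Gamma}\phi'\rangle .$$
The operator $T_D$ multiplies a Hermite polynomial of degree $n_i$ in column $i$ by $\prod_it_i^{n_i}$. In the expansion of a degenerate function every $n_i\ge2$. Thus
$$|\langle T_A\phi,T_{A'}\phi'\rangle|\le\prod_it_i^2\le(k/\eps)^k\prod_i|A'^Ta_i|^2.$$
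Now $\int|A'^Ta_i|^2d\mu_i\le\|A'\|_F^2\le k$. Integrating over $A$ and then over $A'$ shows that the integral in the lemma has $L^2$ norm at most $k^k\eps^{-k/2}d^{k/2}$.

For general $p$, put $K=d^{k/p}$ and write $\phi=\Pi(\phi1_{|\phi|\le K})+\Pi(\phi1_{|\phi|>K})$. The first term is degenerate and has $L^2$ norm at most $K^{1-p/2}=d^{k/p-k/2}$, so the case $p=2$ applies to it. The second has $L^1$ norm at most $2^kK^{1-p}=2^kd^{k/p-k}$, and the total mass is at most $d^k$.
\end{proof}

For vectors with $uu^T+vv^T\preceq I$, let $\nu_{u,v}$ be the signed measure of Claim~\ref{cl:basic}(ii) with $H=uv^T+vu^T$. Since $\|H\|_F\le2|u||v|$,
\begin{equation}\label{eq:crude}
\|\nu_{u,v}\|_1\le16m|u|^2|v|^2.
\end{equation}
Averaging over $u$ and $v$ gives a better bound, which we state in terms of
$$Q(\rho,t)=\exp\Big(\frac{2\ln d+tg(\rho^2)+g(t^2\rho^2)}{1+t}\Big)\ \ge\ d .$$

\begin{lemma}\label{lm:step}
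Let $u,v$ be independent, finitely supported random vectors in $\R^d$ with $uu^T+vv^T\preceq I$, $\E uu^T\preceq aI$ and $\E vv^T\preceq bI$. For $0<\eps\le1/4$, $0<\rho<1$ and $0\le t\le1$,
$$\big\|\E\big[\nu_{u,v}1\{|u||v|\le(1-2\eps)\rho\}\big]\big\|_1=O\big(\eps^{-2}abm\,Q(\rho,t)\big).$$
\end{lemma}
\begin{proof}
By \eqref{eq:crude}, pairs with $|u^Tv|>\eps|u||v|$ contribute at most $16m\eps^{-2}\E(u^Tv)^2\le16\eps^{-2}abmd$. Pairs containing a zero vector contribute nothing. For any other pair with $|u||v|\le(1-2\eps)\rho$, set
$$A=\sqrt{1-2\eps}\,\big[u/|u|,\ v/|v|\big],\qquad \rho'=|u||v|/(1-2\eps)\le\rho .$$
Then $\|A\|^2\le1-\eps$, the function $f_{2,\rho'}-1$ is degenerate, and $\nu_{u,v}$ has density $T_A(f_{2,\rho'}-1)$.

Let $p=1+t$ and $N=d^{-2/p}Q(\rho,t)\ge1$. Claim~\ref{cl:basic}(i) gives $\|f_{2,\rho'}-1\|_p\le2N$. Part (ii) gives the bound $2m\rho'^2$ whenever this quantity is at most $1/2$. In either case
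$$\|f_{2,\rho'}-1\|_p\le8m\rho'^2N\le32m|u|^2|v|^2N .$$
Apply Lemma~\ref{lm:cover} with $k=2$, taking for $\mu_1$ and $\mu_2$ the laws of $u$ and $v$ weighted by $|u|^2/a$ and $|v|^2/b$. These pairs then contribute $O(\eps^{-1}abmNd^{2/p})$.
\end{proof}

\subsection{Hashing One Row at a Time}
A \emph{state} consists of bucket vectors $v_1,\dots,v_B\in\R^d$ and a list of \emph{pending} rows. Its matrix is
$$M=\sum_bv_bv_b^T+R,\qquad R=\sum_{u\text{ pending}}uu^T.$$
A \emph{step} picks a pending row $u$, a bucket $v$ and a sign $\sigma$, uniformly and independently. It removes $u$ from the list and replaces $v$ by $v+\sigma u$. This adds $\sigma(uv^T+vu^T)$ to $M$.

Start from any state with $n$ pending rows. Number the steps $i=0,\dots,n-1$, and let $M_i,R_i$ be the matrices just before step $i$. If the buckets start empty and the pending rows are those of $U$, then $M_0=I$ and $M_n$ is distributed as $U^TS^TSU$.

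At step $i$ put $\hat u=(M_i^+)^{1/2}u$ and $\hat v=(M_i^+)^{1/2}v$, where $M_i^+$ is the pseudoinverse. Our potential is the total leverage of the pending rows,
$$z_i=\tr(M_i^+R_i)\in[0,d].$$
Write $\E_i$ for expectation given the past. Given the past, $\hat u$ and $\hat v$ are independent, $\hat u\hat u^T+\hat v\hat v^T\preceq I$, and
\begin{equation}\label{eq:moments}
\E_i\hat u\hat u^T\preceq\frac I{n-i},\qquad \E_i\hat v\hat v^T\preceq\frac IB,\qquad \E_i|\hat u|^2=\frac{z_i}{n-i},\qquad \E_i|\hat v|^2\le\frac{d-z_i}B .
\end{equation}
Moreover, $\E_\sigma\gamma_{M_{i+1}}-\gamma_{M_i}$ is the image of $\nu_{\hat u,\hat v}$ under $Y\mapsto YM_i^{1/2}$. Taking images does not increase $\|\cdot\|_1$.

\begin{claim}\label{cl:pot}
$\E_\sigma z_{i+1}\le z_i-|\hat u|^2+32|\hat u|^2|\hat v|^2$.
\end{claim}
\begin{proof}
Leverage scores do not depend on the basis, so we may restrict to the range of $M_i$ and assume $M_i=I$. Let $H=uv^T+vu^T$, $M'=I+\sigma H$ and $R'=R_{i+1}$. Then $R'\preceq I$, $R'\preceq M'$ and
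$$z_{i+1}=z_i-|u|^2+\tr\big((M'^+-I)R'\big).$$
If $|u||v|\le1/4$, then $\|H\|\le1/2$. The last term then averages to $\tr(H^2(I-H^2)^{-1}R')\le\frac43\|H\|_F^2\le6|u|^2|v|^2$.

Otherwise, let $P$ project onto the span of $u$ and $v$. On the orthogonal complement $M'$ is the identity, so $M'^+-I\preceq PM'^+P$. The last term is then at most $\tr(PM'^+PM')\le2\le32|u|^2|v|^2$.
\end{proof}

Given parameters $\eps$ and $\rho$, call a step \emph{light} if $|\hat u||\hat v|\le(1-2\eps)\rho$, and \emph{heavy} otherwise.

\begin{lemma}\label{lm:hybrid}
Let $B\ge64d$, let $\eps,\rho,t$ be as in Lemma~\ref{lm:step}, and let $\Lambda\ge1$. From any initial state,
$$D_{TV}(\E\gamma_{M_n},\gamma_{M_0})\le\prob[\text{some step is heavy}]+O\Big(\frac mB\big(\eps^{-2}\Lambda\,Q(\rho,t)+d^2e^{-\Lambda/2}\big)\Big).$$
The left side is also $O(md^2/B)$.
\end{lemma}
\begin{proof}
Claim~\ref{cl:pot} and \eqref{eq:moments} give $\E_iz_{i+1}\le z_i-\frac12\E_i|\hat u|^2=z_i\big(1-\frac1{2(n-i)}\big)$. Hence, for every $i_0$,
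\begin{equation}\label{eq:late}
\sum_{i\ge i_0}\E\|\nu_{\hat u,\hat v}\|_1\le\frac{16md}B\sum_{i\ge i_0}\E|\hat u|^2\le\frac{32md}B\,\E z_{i_0}.
\end{equation}
Telescoping and taking $i_0=0$ proves the last assertion.

Let $i^*$ be the first heavy step, with $i^*=n$ if there is none. Replacing $M_n$ by $M_{i^*}$ changes the distance by at most $\prob[i^*<n]$. Also
$$\E\gamma_{M_{i^*}}-\gamma_{M_0}=\sum_i\E\Big[1\{i^*\ge i\}\ \E_i\big[1\{\text{step $i$ is light}\}(\gamma_{M_{i+1}}-\gamma_{M_i})\big]\Big].$$
Let $i_0$ be the least index with $\sum_{i<i_0}1/(n-i)\ge\Lambda$, or $n$ if there is none. This sum is at most $\Lambda+1$, and $\E z_{i_0}\le de^{-\Lambda/2}$. For $i<i_0$, use Lemma~\ref{lm:step} with $a=1/(n-i)$ and $b=1/B$. For $i\ge i_0$, use \eqref{eq:late}.
\end{proof}

\begin{lemma}\label{lm:survive}
Let $\tau'=(1-2\eps)^2\rho^2$, and suppose that $\beta=d/(B\tau')\le1/64$. Then all steps are light with probability at least $\exp\big(-\frac{d^2}{2B\tau'(1-33\beta)}\big)$.
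\end{lemma}
\begin{proof}
Put $\kappa=1/(B\tau'(1-33\beta))$ and $F(z)=\exp\big(\frac\kappa2((d-z)^2-d^2)\big)$. The function $F$ is convex and decreasing on $(-\infty,d]$. For $x\ge0$ it satisfies $F(z-x)\ge F(z)e^{\kappa x(d-z)}$.

Condition on the past and on $u$. By Markov's inequality, step $i$ is heavy with probability at most $q=|\hat u|^2(d-z_i)/(B\tau')\le\beta$. Conditioning on a light step can only lower the mean of $|\hat v|^2$, which is at most $d/B\le\beta$. So Claim~\ref{cl:pot} gives $\E[z_{i+1}\mid\text{light}]\le z_i-(1-32\beta)|\hat u|^2$. By Jensen's inequality,
$$\E\big[1\{\text{light}\}F(z_{i+1})\big]\ge(1-q)\exp\Big(q\,\frac{1-32\beta}{1-33\beta}\Big)F(z_i)\ge F(z_i),$$
where we used $-\ln(1-q)\le q/(1-\beta)$. Iterating, and using $F(z_n)=F(0)=1$, we get $\prob[\text{all steps are light}]\ge F(z_0)\ge F(d)$.
\end{proof}

For the rest of this section put $\eps=8\sqrt{(\ln L)/L}$.

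\begin{proofof}{the upper bounds in Theorem~\ref{thm:main}}
Let $d$ be large. If $\lambda>L$, then $1-e^{-\lambda}\ge1-1/d$ and there is nothing to prove. So assume $\lambda\le L$, and choose
$$\rho^2=(1-\eps)\tau,\qquad t=\eps/2,\qquad\Lambda=6\ln L .$$
Then $\tau'=(1-O(\eps))\tau$ and $\beta=O(L/d)$. In particular $B\ge64d$. By Lemma~\ref{lm:survive} and the concavity of $1-e^{-x}$,
$$\prob[\text{some step is heavy}]\le1-e^{-(1+O(\eps))\lambda}\le(1+O(\eps))(1-e^{-\lambda}).$$
Convexity of $g$ gives $g(\rho^2)\le2(1-\eps)L$ and $g(t^2\rho^2)\le2t^2L$. Hence
$$\ln Q(\rho,t)\le2L\,\frac{1+t(1-\eps)+t^2}{1+t}\le2L-\frac{\eps^2L}3,$$
so $Q(\rho,t)=O(d^2L^{-21})$. By \eqref{eq:mdB}, the remaining term in Lemma~\ref{lm:hybrid} is $O(\lambda/L^2)=O((1-e^{-\lambda})/L)$. This proves the upper bound in (b), and in (a) for large $d$.

Now let $d$ be bounded. If $B\ge64d$, the last assertion of Lemma~\ref{lm:hybrid} and \eqref{eq:mdB} give $\Delta=O(\lambda)$. If $B<64d$, then $\lambda\ge1/128$ and the bound is trivial.
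\end{proofof}

\subsection{The Matching Lower Bound}
We use three simple facts. First, $\Delta$ is nondecreasing in $m$ and in $d$: one can discard rows of the output, or replace $U$ by a direct sum and discard columns. Second, among $n$ indices some pair collides with probability at least $1-e^{-n(n-1)/(2B)}$. Third, for $U=I_d$ a collision makes two columns of $GSU$ equal up to sign. Therefore
\begin{equation}\label{eq:birthday}
\Delta\ge1-e^{-d(d-1)/(2B)}.
\end{equation}

\begin{lemma}\label{lm:lb}
For large $d$ and all $B,m$, one has $\Delta\ge(1-O(\eps))(1-e^{-\lambda})$.
\end{lemma}
\begin{proof}
Assume first that $\lambda\le2L$. Put $\rho^2=(1+\eps)\tau$ and $\ell_0=(1+\eps)\rho$. If $\ell_0\ge1$, then $\tau\ge1-O(\eps)$ and \eqref{eq:birthday} suffices. So let $\ell_0<1$.

\emph{The matrix.} Let $k=\lfloor1/\ell_0\rfloor$ and $n_0=\lfloor d/(k\ell_0)\rfloor\in[d,2d]$. By the Schur--Horn theorem there is a rank-$d$ projection on $\R^{n_0}$ with constant diagonal. Hence there are unit vectors $x_1,\dots,x_{n_0}\in\R^d$ with $\sum_ax_ax_a^T=(n_0/d)I$. Put $n=kn_0$ and $\ell=d/n$. Let the rows $u_i$ of $U$ be the vectors $\sqrt\ell\,x_a$, each repeated $k$ times. Then $U^TU=I$ and $\ell\ge\ell_0$, and
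$$(1-O(\eps))\lambda\le\frac{n(n-1)}{2B}\le\frac{n^2}{2B}\le\lambda .$$

\emph{The test.} For each pair $x,y\in\{\pm x_a\}$ with $|x^Ty|\le\eps/4$, the vectors $e_\pm=(x\pm y)/|x\pm y|$ are orthonormal. Form the statistic $\Theta$ of \eqref{eq:llr} from them. Let $\T$ be the event that one of these statistics is at least $(2+\eps)L$. Since $\int e^\Theta d\gamma=1$, Markov's inequality gives $\gamma(\T)\le16d^2e^{-(2+\eps)L}\le16/L$.

Suppose that for one such pair
\begin{equation}\label{eq:signal}
e_+^TMe_+\ge1+\rho\qquad\text{and}\qquad e_-^TMe_-\le1-\rho .
\end{equation}
Convexity gives $g(\rho^2)\ge2(1+\eps)L$. So under $\gamma_M$ we have $\Theta\ge2(1+\eps)L+W$, where $W=\frac\rho2(\chi_+-\chi_-)$ for two possibly dependent $\chi^2_m$ variables $\chi_\pm$. Take $t=\eps/32$. By Cauchy--Schwarz and $m\rho^2\le8L$,
$$\E e^{-tW}\le(1-4t^2\rho^2)^{-m/4}\le e^{16t^2L}.$$
Thus $\prob[W<-\eps L]\le e^{-\eps^2L/64}=1/L$, and $\gamma_M(\T)\ge1-1/L$.

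\emph{Collisions produce \eqref{eq:signal}.} Let $M=U^TS^TSU$. For a colliding pair $i<j$, put $x=\sigma_iu_i/\sqrt\ell$ and $y=\sigma_ju_j/\sqrt\ell$. Call the pair \emph{good} if $|x^Ty|\le\eps/4$ and the other collisions together change each of $e_\pm^TMe_\pm$ by at most $\eps\ell/4$. The pair itself contributes $\pm\ell(1\pm x^Ty)$ to $e_\pm^TMe_\pm$. Since $(1-\eps/2)\ell\ge\rho$, a good pair implies \eqref{eq:signal}.

We have $\sum_{i,j}(u_i^Tu_j/\ell)^2=n^2/d$. So the expected number of colliding pairs with $|x^Ty|>\eps/4$ is $O(\lambda/(\eps^2d))$. Next, condition on $h(i)=h(j)$ and on $\sigma_i,\sigma_j$, and merge the two rows into $\sigma_iu_i+\sigma_ju_j$. Fix $e\in\{e_+,e_-\}$, and let $w_a$ be the inner products of $e$ with the resulting $n-1$ rows. Then $\sum_aw_a^2\le2$. The contribution of the other collisions to $e^TMe$ has second moment $\frac4B\sum_{a<b}w_a^2w_b^2\le8/B$. It therefore exceeds $\eps\ell/4$ in absolute value with probability $O(1/(B\eps^2\ell^2))=O(\lambda/(\eps^2d^2))$. Altogether, the expected number of colliding pairs that are not good is
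$$O\Big(\frac{\lambda}{\eps^2d}+\frac{\lambda^2}{\eps^2d^2}\Big)=O\Big(\frac{1-e^{-\lambda}}L\Big).$$

If there is no collision, then $M=I$. Consequently
$$\E\gamma_M(\T)-\gamma(\T)\ge\Big(1-\frac{17}L\Big)\prob[\text{some collision}]-O\Big(\frac{1-e^{-\lambda}}L\Big)\ge(1-O(\eps))(1-e^{-\lambda}).$$

It remains to treat $\lambda>2L$. If $B\le d^2/L$, then \eqref{eq:birthday} gives $\Delta\ge1-O(\eps)$. Otherwise the value of $\lambda$ at $m=1$ is at most $L$, and $\lambda$ at most doubles when $m$ increases by one. So some smaller $m$ has $\lambda\in[L,2L]$, and monotonicity in $m$ finishes the proof.
\end{proof}

\begin{proofof}{the lower bounds in Theorem~\ref{thm:main}}
Lemma~\ref{lm:lb} covers large $d$. For bounded $d$ we have $\lambda=O(m/B)$. By monotonicity it suffices to show that $\Delta(B,m,1)=\Omega(\min\{1,m/B\})$. Let $U=n^{-1/2}(1,\dots,1)^T$.

If $m<128$, take $n=2$. Then $GSU=0$ with probability $1/(2B)$, which suffices. If $m\ge128$, take $n=\lfloor\sqrt{m/32}\rfloor$ and $\T=\{Y:\big||Y|^2/m-1\big|>1/n\}$. By Chebyshev's inequality, $|\chi_m^2/m-1|<1/(2n)$ with probability at least $3/4$. Since $M\in1+\frac2n\mathbb Z$, it follows that $\gamma(\T)\le1/4$ and that $\gamma_M(\T)\ge3/4$ whenever $M\ne1$. If $h$ has a collision, then $M-1$ is a nonzero multilinear quadratic in the signs, so it is nonzero with probability at least $1/4$. Therefore $\Delta\ge\frac18(1-e^{-n(n-1)/(2B)})$, as required.
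\end{proofof}

\begin{remark}
Suppose that $\lambda\le2L$ and $s<1/\ell_0=(1+\eps)^{-3/2}\tau^{-1/2}$. In Lemma~\ref{lm:lb} we may then take $k=s\lfloor1/(s\ell_0)\rfloor$, which makes $U$ a rescaled stack of $s$ copies of one matrix. So in this range $\Delta_s$ also obeys the formula of Theorem~\ref{thm:main}(b), and the extra nonzeros do not even improve the leading constant.
\end{remark}

\section{Proof of Theorem~\ref{thm:sparse}}
We will use the following consequence of the matrix Freedman inequality.

\begin{theorem}[\cite{Tropp}, Theorem 3.1]\label{thm:freedman}
Let $X_1,X_2,\dots$ be symmetric $d\times d$ martingale differences with $\|X_i\|\le K$. Suppose that the sum of the conditional expectations of the $X_i^2$ has norm at most $w$ almost surely. Then, for $x>0$,
$$\prob\Big[\sup_j\Big\|\sum_{i\le j}X_i\Big\|\ge x\Big]\le2d\Big(\frac{ew}{Kx}\Big)^{x/K}.$$
\end{theorem}

\subsection{The Upper Bound}
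Let $\alpha>\alpha^*(r)$, and let $U$ have leverage scores at most $\ell=1/s$. Then $m\ell^2=(4r+o(1))L$ and $B=d^{\alpha+o(1)}/\ell^2$. Fix constants in the following order:
\begin{itemize}
\item $\eps\in(0,1/10]$ such that $r'=(1+4\eps)^2r$ still satisfies $\alpha>\alpha^*(r')$;
\item an integer $N$ with $N<(N-1)\alpha$, and $c=(\alpha-1)/2$;
\item $\eta\in(0,1/2]$ with $1+128N^2\eta r<\alpha$.
\end{itemize}
Implied constants may depend on these choices, but not on $U$. Pad $U$ with zero rows if necessary, and call its $n_1=\lceil d/(\eta\ell)\rceil$ longest rows \emph{long}. The other rows are \emph{short}, and they satisfy $|u|^2\le\eta\ell$. For fixed $j\ge2$, the expected number of buckets with at least $j$ long rows is at most
\begin{equation}\label{eq:occ}
n_1^j/B^{j-1}\le d^{\,j-(j-1)\alpha+o(1)}.
\end{equation}

We generate $S$ in two phases. Before the first, we reveal the number of long rows in each bucket. Since $n_1/B\le d^{1-\alpha+o(1)}$ and \eqref{eq:occ} holds, with probability $1-o(1)$ all these numbers are below $N$ and at most $n_1d^{-c}$ long rows share a bucket with another long row. We assume this from now on.

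Phase 1 fills, one at a time, the buckets that are due to receive $k\ge2$ long rows. Each gets a uniform $k$-tuple of distinct pending long rows, with random signs. At least $n_1/2$ long rows are pending throughout. The remaining long rows then go to their own buckets, which does not change $M$. Phase 2 runs the process of the previous section on the short rows.

\begin{claim}\label{cl:stable}
With probability $1-o(1)$, at all times every bucket has norm at most $3N\sqrt\ell$ and $\|M-I\|\le\eps$.
\end{claim}
\begin{proof}
Condition on the order of the short rows. Long rows contribute at most $N\sqrt\ell$ to the norm of a bucket. Short rows contribute a walk with independent symmetric increments of norm at most $\sqrt\ell$ and total variance at most $d/B$. By Kolmogorov's inequality, from any stopping time the walk moves a distance $\sqrt\ell$ with probability at most $d/(B\ell)$. Reaching norm $2N\sqrt\ell$ takes $N$ such moves in succession. By \eqref{eq:occ}, this happens in some bucket with probability at most $B(d/(B\ell))^N=o(1)$.

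Stop the martingale $M$ as soon as one of the two bounds fails. Its increments $H$ then have norm $O(\ell)$. In Phase 1, $H=W(\sigma\sigma^T-I)W^T$, where the $k$ columns of $W$ are the chosen rows. So $H^2\preceq k^3\ell\,WW^T$, whose conditional mean is at most $O(\ell/n_1)I$. There are at most $n_1d^{-c}$ such steps. In Phase 2,
$$H^2\preceq2(|v|^2uu^T+|u|^2vv^T),$$
whose conditional mean is at most $\frac4B(d\,uu^T+|u|^2I)$. These bounds sum to at most $(8d/B)I$. Hence Theorem~\ref{thm:freedman} applies with $K=\Theta(\ell)$ and $w=O(\ell d^{-c})$. It bounds the probability that the stopped martingale deviates by $\eps$ by $2d\cdot O(d^{-c})^{\Omega(1/\ell)}$. This is $o(1)$ because $\ell\to0$.
\end{proof}

\noindent{\bf Phase 1.} We telescope $\E\gamma_M$ over the buckets, stopping if $\|M-I\|>\eps$. By Claim~\ref{cl:stable}, stopping costs $o(1)$. Consider one bucket, of size $k$, and condition on the past. Put $\rho=(1+4\eps)\ell$, and for each pending long row $u$ put $a=M^{-1/2}u/\sqrt\rho$. Then $|a|^2\le1-2\eps$. For a uniformly chosen such row,
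$$\E aa^T\preceq\frac{2}{n_1\rho}I\preceq\frac Id .$$
In the basis where $M=I$, the step produces the matrix $I+\rho A(\sigma\sigma^T-I)A^T$, where $A=[a_1,\dots,a_k]$ consists of the chosen vectors.

Two independent choices satisfy $\E(a^Ta')^2\le1/d$. So, except with probability $O(1/d)$, $k$ independent choices are distinct rows with $\|A\|^2\le1-\eps$. Call such tuples \emph{regular}. On regular tuples the true sampling law is a constant multiple, at most $2$, of the product law. The other tuples contribute $O(1/d)$.

For a regular tuple, the change in density, averaged over the signs, is
$$T_A(f_{k,\rho}-1)=\sum_{J\subseteq[k],\ |J|\ge2}T_{A_J}\big(\Pi f_{|J|,\rho}\big).$$
Here $A_J$ consists of the columns in $J$, and we have expanded $\mathrm{Id}=\prod_i\big(E_i+(\mathrm{Id}-E_i)\big)$. Averaging over the indices outside $J$ multiplies the term for $J$ by the conditional probability of being regular, which lies in $[0,1]$. Apply Lemma~\ref{lm:cover} with each $\mu_i$ equal to $d$ times the uniform law. The term for $J$, with $|J|=j$, then contributes $O(d^{j/p-j}\|f_{j,\rho}\|_p)$ for any $p\in[1,2]$. Summing over the buckets with \eqref{eq:occ}, the total cost of Phase 1 is at most
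\begin{equation}\label{eq:phase1}
o(1)+d^{1-\alpha+o(1)}+\sum_{j=2}^N\ \min_{1\le p\le2}d^{\,j/p-(j-1)\alpha+o(1)}\|f_{j,\rho}\|_p .
\end{equation}

We check that each term of the sum tends to $0$, using $\rho\to0$ and $m\rho^2=(4r'+o(1))L$. For $j=2$, Claim~\ref{cl:basic}(i) gives $\|f_{2,\rho}\|_p\le d^{2r'(p-1)+o(1)}$. The best $p$ gives the exponent $\alpha^*(r')-\alpha<0$.

For $j\ge3$, the choice $p=1$ works if $\alpha>j/(j-1)$. Otherwise $\alpha\le1+1/(j-1)\le3/2$. This forces $r'<1/4$, and hence $1+2r'<\alpha\le1+1/(j-1)$. In this case take $p=2$. By \eqref{eq:chi}, $\|f_{j,\rho}\|_2\le d^{r'j(j-1)+o(1)}$, so the exponent is less than
$$\frac j2+r'j(j-1)-(j-1)(1+2r')=(j-2)\Big(r'(j-1)-\frac12\Big)<0 .$$
Thus \eqref{eq:phase1} is $o(1)$.

\medskip\noindent{\bf Phase 2.} Condition on the state after Phase 1. Apply Lemma~\ref{lm:hybrid} with $1/4$ in place of $\eps$, with $\rho_2=8N\sqrt\eta\,\ell$ in place of $\rho$, and with $t=1$ and $\Lambda=2L$. On the event of Claim~\ref{cl:stable}, every step has $|\hat u||\hat v|\le4N\sqrt\eta\,\ell$ and is therefore light. Also $Q(\rho_2,1)=d^{1+128N^2\eta r+o(1)}$, while $m/B=d^{-\alpha+o(1)}$. So the expected cost of Phase 2 is $o(1)$ as well. By the triangle inequality, $\Delta_s\le\Delta^{\le1/s}\to0$.

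\subsection{The Lower Bound}
Let $\alpha<\alpha^*(r)$. We may assume $\alpha>1$. Indeed, $\Delta_s$ is nondecreasing in $d$. Replacing $d$ by $\lceil d^\xi\rceil$ replaces $(\alpha,r)$ by $(\alpha/\xi,r/\xi)$, and if $\alpha\le1$ we can choose $\xi<1$ with $1<\alpha/\xi<\alpha^*(r)\le\alpha^*(r/\xi)$.

Take $U=I_d$, so that each of the $d$ coordinates is hashed $s$ times. Join two coordinates by an edge if some of their copies collide. Note that $ds^2/B=d^{1-\alpha+o(1)}\to0$. With probability $1-o(1)$ the following hold.
\begin{enumerate}
\item No two copies of the same coordinate collide, so $M_{aa}=1$ for all $a$.
\item The components $V$ of the graph satisfy $\sum_V|V|^2\le dL$. Indeed, a given path with $j$ edges is present with probability at most $(s^2/B)^j$, so the component of a given vertex has expected size $1+o(1)$.
\item At least $d^{2-\alpha-o(1)}$ components are pairs $\{a,b\}$ with $|M_{ab}|=1/s$. Indeed, collisions are pairwise independent, and their expected number is $d^{2-\alpha+o(1)}\to\infty$. In expectation, only an $O(ds^2/B)$ fraction of them share a coordinate with another collision.
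\end{enumerate}
Fix such an $S$. Let $q=\min\{4r,1\}$ and $\theta^2=4qL/m$, so that $\theta\to0$. Let $K$ count the pairs of columns of $Y$ whose angle has cosine at least $\theta$ in absolute value. For two independent uniform directions this event has probability $p_0\le2e^{-m\theta^2/2}\le2d^{-2q}$, by the standard bound on spherical caps. Under $\gamma$ these events are pairwise independent. So, with probability $1-o(1)$,
$$K\le\tbinom d2p_0+d^{1-q}L^2 .$$

Under $\gamma_M$, the groups of columns belonging to different components are independent, and each group is invariant under rotations of $\R^m$. A pair of columns from different components is therefore counted with probability $p_0$. Two such events are independent unless they involve the same two components. So the count over these pairs has mean at least $(\binom d2-dL)p_0$ and variance at most $p_0(\sum_V|V|^2)^2\le p_0d^2L^2$. With probability $1-o(1)$ it is at least $\binom d2p_0-d^{1-q}L^2$.

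For a component as in item 3, write $Y_b=\pm Y_a/s+\sqrt{1-s^{-2}}\,Z$, with $Z$ standard Gaussian and independent of $Y_a$. With probability $1-o(1)$, both $Y_a$ and the part of $Z$ orthogonal to $Y_a$ have norm $(1+o(1))\sqrt m$. The component of $Z$ along $\pm Y_a$ is an independent $N(0,1)$ variable. On that event, the pair is counted if this variable exceeds $2(\sqrt q-\sqrt r+o(1))\sqrt L$. This has probability at least $d^{-2(\sqrt q-\sqrt r)_+^2-o(1)}$, independently for different components. Finally,
$$2-\alpha-2(\sqrt q-\sqrt r)_+^2=(1-q)+(\alpha^*(r)-\alpha)>1-q\ge0 .$$
So with probability $1-o(1)$ these components add more than $2d^{1-q}L^2$ to $K$. Thus $K$ distinguishes the two laws, and $\Delta^{\le1/s}\ge\Delta_s\to1$. \hfill$\square$

\section{Discussion}
Theorem~\ref{thm:main} determines the worst-case error of CountGauss over the whole range of $B$, $m$ and $d$. For large $d$, the error is asymptotically the probability of a collision strong enough to be found among $d^2$ pairs of directions. Theorem~\ref{thm:sparse} describes what happens when no single collision is that strong.

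Theorem~\ref{thm:sparse} gives the exponent of $d$ but not the lower-order factors, and it assumes $m/\log d\to\infty$. Our proofs use fully independent hashing, as in \cite{KPW}. The lower bounds concern the transforms defined here and do not rule out other ways of simulating a Gaussian sketch.

\end{document}
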